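\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\partial}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Degenerate Splittings of Maximal Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a form of degree $d\ge3$ that depends on all of its $r$ variables, and let $\beta_{1d}$ be the number of minimal generators of $\ann f$ of degree $d$. Kleppe proved that $f$ is a limit of sums of two forms in independent variables if and only if $\beta_{1d}\ge1$, and he asked whether $1+\beta_{1d}$ summands can always be reached. He left six pairs $(r,d)$ undecided. We settle all six, over an algebraically closed field of any characteristic. The answer is positive for every $f$ exactly when $r\le4$, or $d=4$ and $r\le6$, or $d=3$ and $r\le7$. We also show, for $r\le7$ and all $d\ge 3$, that $f$ has border rank $r$ if and only if $\beta_{1d}\ge r-1$.
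\end{abstract}

\section{Introduction}

Outside characteristic two, every quadratic form can be diagonalized. In higher degrees it is rare for a form to be a sum of forms in independent sets of variables, and the forms with this property do not make up a closed set. For instance, $x^{(2)}y$ is not such a sum, but it is the limit of $t^{-1}\bigl((x+ty)^{(3)}-x^{(3)}\bigr)$. This paper is about the number of summands that can be obtained in the limit.

Throughout, $k$ is an algebraically closed field, $d\ge3$, and $f$ is a form of degree $d$ in the divided power algebra $\cR=k[x_1,\dots,x_r]^{DP}$. We call $f$ \emph{concise} if $\ann(f)_1=0$. Following Kleppe \cite{Kle}, a \emph{regular splitting of length $n$} is an expression of $f$ as a sum of $n$ non-zero forms in independent sets of variables. A \emph{degenerate splitting of length $n$} is a form $f_t\in\cR_d[t_1,\dots,t_m]$ with $f_0=f$ that has a regular splitting of length $n$ over $k(t_1,\dots,t_m)$.

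Kleppe attached to a concise $f$ a commutative algebra $M_f$ of dimension $1+\beta_{1d}$, where $\beta_{1d}$ is the number of minimal generators of $\ann f$ in degree $d$. He proved that no degenerate splitting is longer than $\dim M_f$, and that length two is attained whenever $\beta_{1d}\ge1$ \cite[Lemma 4.2, Corollary 4.7]{Kle}. His Question 4.1 asks whether the length $\dim M_f$ is attained. He showed that it is when $r\le4$ \cite[Theorem 4.9]{Kle}, and he found counterexamples for all other pairs $(r,d)$ except
\[
(5,3),\quad(6,3),\quad(7,3),\quad(8,3),\quad(5,4),\quad(6,4).
\]
We prove that the answer is negative for $(8,3)$ and positive for the other five pairs. This gives the exact range.

\medskip\noindent\textbf{Theorem \ref{thm:main}.}
\emph{Let $r\ge1$ and $d\ge3$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every concise $f\in\cR_d$ and every $n\ge1$, the form $f$ has a degenerate splitting of length $n$ if and only if $\beta_{1d}\ge n-1$.
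\item[(b)] $r\le4$, or $d=4$ and $r\le6$, or $d=3$ and $r\le7$.
\end{enumerate}
When these hold, one parameter $t$ suffices.}

\medskip
For splittings of length $r$ the restriction on the degree can be dropped.

\medskip\noindent\textbf{Theorem \ref{thm:border}.}
\emph{Let $r\le7$ and $d\ge3$. A concise $f\in\cR_d$ has border rank $r$ if and only if $\beta_{1d}\ge r-1$.}

\medskip
The case of two summands is treated further in \cite{BBKT}. Canino, Flavi and Jelisiejew \cite{CFJ} trace it back to Mammana and extend it to partially symmetric tensors; they call $M_f$ the centroid. For more summands, the general results \cite[Theorems 4.5 and 4.11]{Kle} and \cite{CFJ} use the powers of one element of $M_f$, or of several elements with independent supports. In particular they answer the question when $M_f$ has a single generator.

Concise forms of border rank $r\le7$ are classified over $\mathbb C$ by Flavi, Obcowska and Seynnaeve \cite{FOS} when $d\ge r-1$. This leaves $(5,3)$, $(6,3)$, $(7,3)$, $(6,4)$, $(7,4)$ and $(7,5)$; for border rank five see also \cite{JLP,Man}. Theorem \ref{thm:border} covers these cases, although it gives a criterion and not a list of normal forms.

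Our proof regards the space of first order derivations as an $M_f$-module. Section \ref{sec:module} sets this up, and Section \ref{sec:positive} contains the positive results. When the socle of the module is small, $f$ is described by a Gorenstein scheme together with a double cover contained in it, and we smooth the two simultaneously. When the socle is large, there is little room left, and we write down the limits. Section \ref{sec:negative} gives the counterexample, and Section \ref{sec:border} deals with border rank.

\subsection{Forms and the algebra $M_f$}

Let $V=\spn{\p_1,\dots,\p_r}$. We identify $f$ with the symmetric multilinear form $f(v_1,\dots,v_d)=v_1\cdots v_d(f)$ on $V$. More generally, $\cR_e(X)=(\Sym^eX)^*$ is the space of forms of degree $e$ on a vector space $X$. A \emph{power} is a scalar multiple of $l^{(e)}=l\otimes\dots\otimes l$, where $l\in X^*$. We write $\p_vf=v(f)$, and $\spn{\p f}$ for the space of all $\p_vf$. Its dimension is the number of variables that $f$ involves. Up to transposition, Kleppe's algebra is
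\[
M_f=\{a\in\End V\mid f(av_1,v_2,\dots,v_d)=f(v_1,av_2,\dots,v_d)\text{ for all }v_i\}.
\]
For $a\in M_f$ we put $f_a(v_1,\dots,v_d)=f(av_1,v_2,\dots,v_d)$, so that $\p_vf_a=\p_{av}f$. We use the following results from \cite[2.12, 2.17, 2.21, 3.18, 4.2]{Kle}.

\begin{prop}[Kleppe]\label{prop:K}
Let $f\in\cR_d$ be concise.
\begin{enumerate}
\item[(a)] $M_f$ is a commutative algebra of dimension $1+\beta_{1d}$, and $a\mapsto f_a$ is a bijection from $M_f$ to $\{g\in\cR_d\mid\spn{\p g}\subseteq\spn{\p f}\}$.
\item[(b)] If $M_f$ is not local, then $f$ has a regular splitting $f=g_1+g_2$. Moreover $M_f=M_{g_1}\times M_{g_2}$, where each $g_i$ is taken in its own variables.
\item[(c)] Every degenerate splitting of $f$ has length at most $\dim M_f$.
\end{enumerate}
\end{prop}

\subsection{Limits of regular splittings}

Let $\Sigma_n\subseteq\cR_d$ be the Zariski closure of the set of forms with a regular splitting of length $n$. If $\cR_1$ is the direct sum of $n$ non-zero subspaces and $g_i$ is any form in the variables of the $i$th one, then $\sum g_i\in\Sigma_n$. We have $\Sigma_{n+1}\subseteq\Sigma_n$, and $\Sigma_n=\varnothing$ for $n>r$. The sum of a member of $\Sigma_m$ and a member of $\Sigma_n$ in independent variables lies in $\Sigma_{m+n}$.

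\begin{lem}\label{lem:closure}
A form $f$ has a degenerate splitting of length $n$ if and only if $f\in\Sigma_n$. In that case there is one with a single parameter.
\end{lem}

\begin{proof}
The equations of $\Sigma_n$ vanish on a degenerate splitting $f_t$, and hence on $f_0$. Conversely, let $f\in\Sigma_n$. By curve selection there are $P\in\GL_r(k((t)))$ and non-zero forms $g_1,\dots,g_n$ over $k((t))$, in disjoint sets of the $x_i$, such that $P\cdot\sum g_i$ has coefficients in $k[[t]]$ and reduces to $f$. Truncate $P$ and the $g_i$ at a sufficiently high power of $t$. These properties persist, and the coefficients of $P\cdot\sum g_i$ now lie in $k[t]$.
\end{proof}

Kleppe's question therefore asks whether $f\in\Sigma_{\dim M_f}$.

\section{The associated module}\label{sec:module}

In this section $f$ is concise and $A=M_f$ is local, with maximal ideal $\m\neq0$. The socle of an $A$-module is the submodule killed by $\m$. Moving an element of $\m$ from one argument to another gives
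\begin{equation}\label{eq:orth}
f(\m V,\Soc V,V,\dots,V)=0 .
\end{equation}
Choose a complement $N$ of $\Soc V\cap\m V$ in $\Soc V$, and a complement $V_0\supseteq\m V$ of $N$ in $V$. Then $V=V_0\oplus N$ as modules, $\m N=0$, and $V_0$ is faithful. Put
\[
S=\Soc V_0=\Soc V\cap\m V,\qquad X=V_0/\m V,
\]
and let $\mu=\dim X$, $c=\dim\m V/S$ and $\rho=\dim S$. Thus
\[
r=\mu+c+\rho+\dim N .
\]
Forms on $X=V/(\m V+N)$ will also be regarded as forms on $V$.

\begin{lem}\label{lem:socle}
\begin{enumerate}
\item[(a)] The map $e\mapsto\p_ef$ identifies $S$ with a subspace $W\subseteq\cR_{d-1}(X)$.
\item[(b)] An element $a\in A$ lies in $\Soc A$ if and only if $aV\subseteq S$. The map $a\mapsto f_a$ identifies $\Soc A$ with $U=\{h\in\cR_d(X)\mid\spn{\p h}\subseteq W\}$.
\item[(c)] $f=f_0+G$, where $f_0$ is the restriction of $f$ to $V_0$ and $G$ is a form on $X\oplus N$.
\end{enumerate}
\end{lem}

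\begin{proof}
Parts (a) and (c) follow from \eqref{eq:orth} and conciseness. If $a\in\Soc A$, then $a\in\m$. So $aV\subseteq S$ and $a$ kills $\m V+N$, which gives $f_a\in U$. Conversely, $aV\subseteq S$ implies $\m a=0$. Every $h\in U$ equals some $f_a$ by Proposition \ref{prop:K}(a), and then $aV\subseteq S$.
\end{proof}

We write $\tau=\dim U$. If $x$ are coordinates on $X$, if $y_1,\dots,y_\rho$ are linear forms that restrict to a basis of $S^*$, and if $z$ are suitable further coordinates, then
\begin{equation}\label{eq:shape}
f=\sum_{i=1}^{\rho}y_iw_i(x)+G(x,z),
\end{equation}
where $w_1,\dots,w_\rho$ is a basis of $W$.

\begin{lem}\label{lem:pencil}
Let $W$ be any two-dimensional subspace of $\cR_{d-1}(X)$. Then $W$ contains a form that is not a power. For general $\theta\in\Sym^{d-2}X$, the map $W\to X^*$, $w\mapsto\theta(w)$, is injective.
\end{lem}

\begin{proof}
A sum of two independent powers is not a power. So $W$ has a basis $w_1,w_2$ such that $\theta\mapsto\theta(w_1)$ has rank at least two. Suppose that $\theta(w_2)$ is a multiple of $\theta(w_1)$ whenever the latter is non-zero. If $\theta(w_1)$ and $\theta'(w_1)$ are independent, then $\theta+\theta'$ shows that the two ratios agree. Hence the ratio is constant, and $w_2\in kw_1$, a contradiction.
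\end{proof}

If $c=0$, then $\m=\Soc A$ and $\dim A=\tau+1$. The next lemma describes the case $c=1$.

\begin{lem}\label{lem:c1}
Suppose $c=1$. Then $\dim A=\tau+2$. There are $\varepsilon\in\m$, $e\in S$ and $0\ne l\in X^*$ such that $\m=k\varepsilon\oplus\Soc A$, $\p_ef=l^{(d-1)}$ and $\varepsilon^2v=l(v)e$ for all $v$. If moreover $N=0$, then in suitable coordinates
\begin{equation}\label{eq:c1}
f=\sum_{i=1}^\rho y_iw_i(x)+z^{(2)}l^{(d-2)}+zQ(x)+G(x),\qquad f_\varepsilon=zl^{(d-1)}+h(x),
\end{equation}
and $\p_vh\equiv l(v)Q$ modulo $W$ for all $v\in X$.
\end{lem}

\begin{proof}
Pick $p\in\m V\setminus S$, so that $0\neq\m p\subseteq S$. For $a\in\m$ define $u_a\in X^*$ by $av\equiv u_a(v)p$ modulo $S$. By \eqref{eq:orth},
\[
f(ap,v,v_3,\dots,v_d)=u_a(v)\,f(p,p,v_3,\dots,v_d).
\]
So $u_a\otimes\p_p^2f$ is symmetric for all $a$, and it is non-zero for some $a$. It follows that $\p_p^2f=l^{(d-2)}$ for some $l\neq0$, and that all $u_a$ lie in $kl$. Choose $\varepsilon$ with $u_\varepsilon=l$, and let $e=\varepsilon p$. Since $u_a=0$ exactly when $a\in\Soc A$, the first statements follow.

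If $N=0$, let $z$ be the coordinate dual to $p$. Then \eqref{eq:c1} follows from $\p_p^2f=l^{(d-2)}$, $\p_pf_\varepsilon=l^{(d-1)}$ and $\varepsilon S=0$. Finally, $\p_vf_\varepsilon=\p_{\varepsilon v}f\equiv l(v)\bigl(zl^{(d-2)}+Q\bigr)$ modulo $W$.
\end{proof}

\section{Positive results}\label{sec:positive}

\subsection{Diagrams of Gorenstein algebras}

By a \emph{diagram} we mean homomorphisms $B\to D\leftarrow C$ of finite-dimensional commutative algebras such that $B\to D$ is onto, and either $D=C=k$ or $D$ is free of rank two over $C$. Structure constants make the diagrams of given dimensions into a variety, so we may speak of limits.

Gorenstein algebras of small dimension are known to be smoothable; see \cite{CJN}. We need to smooth a whole diagram, in any characteristic. The family $B_{1,t}$ below is a ray family in the sense of \cite{CJN}.

\begin{lem}\label{lem:smooth}
Suppose that $B$ is Gorenstein with $\dim B\le7$, and that $C$ is generated by one element. Then the diagram is a limit of diagrams of reduced algebras.
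\end{lem}

\begin{proof}
The hypotheses are open, so we may replace the diagram by a general member of any family through it. In the rank two case we can write
\begin{equation}\label{eq:CD}
C=k[\eta]/(\chi),\qquad D=C[T]/(T^2+\alpha T+\beta).
\end{equation}
In both cases $D$ is therefore Gorenstein of embedding dimension at most two.

\smallskip\noindent\emph{Step 1.} Suppose that a local factor $(B_1,\n)$ of $B$ has embedding dimension at least three. We will deform the diagram so that $B$ has more local factors. This can happen only finitely often.

Let $k\sigma\subseteq\n^2$ be the socle of $B_1$, and let $D_1$ be the corresponding factor of $D$, possibly zero. Since $D_1\ne B_1$, the map $B_1\to D_1$ kills $\sigma$. Put $J=\ann(\n^2)$. By Gorenstein duality $\dim J\ge4$, whereas $\dim\n^2\le3$. Hence there is $p\in J\setminus\n^2$. Note that $\n J\subseteq k\sigma$.

Choose a linear form $\zeta$ on $\n$ with $\zeta(\n^2)=0$ and $\zeta(p)=1$, and change the product on $\n$ to $ab+t\zeta(a)\zeta(b)\sigma$. Triple products are unchanged, so the new product is associative, and $B_1/(\sigma)$ is unchanged too. We may therefore assume that $p^2\neq0$.

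Since $D_1$ is Gorenstein, the kernel of $B_1\to D_1$ is $\ann(\gamma)$ for some $\gamma\in\n$. We claim that we can arrange $p\gamma=0$ or $p=\gamma$, still with $p\in J$ and $p^2\ne0$.
\begin{itemize}
\item If $\gamma\in\n^2$, then $p\gamma=0$.
\item If $\gamma\notin J+\n^2=\ann(J\cap\n^2)$, choose $q\in J\cap\n^2$ with $q\gamma=\sigma$. Subtracting a multiple of $q$ from $p$ gives $p\gamma=0$ and does not change $p^2$.
\item If $\gamma\in J\setminus\n^2$, then $D_1\cong k[\eta]/(\eta^2)$. The surjections from $B_1$ onto this algebra correspond to the non-zero elements of $(\n/\n^2)^*\cong J/k\sigma$. Moving to a general one, we get $\gamma^2\neq0$, and we take $p=\gamma$.
\end{itemize}
In the remaining case $\gamma\in J+\n^2$ and $\n^2\gamma\neq0$. Then $\n^4\neq0$, so $B=B_1$ has Hilbert function $(1,3,1,1,1)$. From $0\ne\n^2\gamma\subsetneq\n\gamma\subseteq\n^3$ we get $\dim D=\dim\gamma B=3$. This is impossible, since $\dim D$ is one or even. The claim follows.

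Scale $\sigma$ so that $p^2=\sigma$. Let $\mathfrak a=\ann(p)$, and let $B'$ be the subalgebra $k\oplus\mathfrak a$. Then $B_1=B'\oplus kp$. Define
\[
B_{1,t}=B'[p]/(p^2-tp-\sigma,\ \mathfrak ap).
\]
Since $\mathfrak a\sigma=0$, the subspace $\mathfrak ap$ is an ideal modulo the first relation. So $B_{1,t}=B'\oplus kp$ for every $t$, and $B_{1,0}=B_1$. Furthermore,
\[
B_{1,t}/(p)=B_1/(p),\qquad B_{1,t}/\mathfrak a=k[p]/(p^2-tp).
\]
In particular, $B_{1,t}$ is not local for $t\neq0$.

If $p\gamma=0$, then $D_1$ is a quotient of $B_1/(p)$, and we keep $D$ and $C$ fixed. If $p=\gamma$, we deform $D_1$ to $k[p]/(p^2-tp)$. Let $C_1$ be the local factor of $C$ under $D_1$. If $C_1=k$, then $D_1$ is the whole fibre over $C_1$, and we keep $C$ fixed. Otherwise $D_1$, being free over $C_1$, equals $C_1$. Because $\dim B_1\ge5$, the diagram is then $B_1\times C_1\to C_1\times C_1\leftarrow C_1$, and we deform all copies of $C_1$ in the same way.

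\smallskip\noindent\emph{Step 2.} Now every local factor of $B$ has embedding dimension at most two. Perturbing $\chi$, $\alpha$ and $\beta$ in \eqref{eq:CD} gives a deformation $C_t\to D_t$ over $k[[t]]$ with \'etale generic fibres. (If $D=k$ there is nothing to perturb.)

Gorenstein ideals of codimension two are complete intersections \cite[Corollary 21.20]{Eis}. So for each non-zero local factor $D_i$ of $D$ we can write
\[
B_i=k[[x,y]]/(Lh),\qquad D_i=k[[x,y]]/(h),
\]
where $h$ is a column of two series and $L$ is a $2\times2$ matrix. Lift the images of $x$ and $y$ to the factor $D_{i,t}$ of $D_t$. By flatness, $h$ lifts to a column $h_t$ in the kernel of the surjection $k[[t,x,y]]\to D_{i,t}$. Then $k[[t,x,y]]/(Lh_t)$ is a flat deformation of $B_i$ that maps onto $D_{i,t}$.

We may thus assume that $C$ and $D$ are reduced, while $B$ still has embedding dimension at most two. Finite subschemes of the plane are smoothable \cite{Fog}. Choose a smoothing of $B$. After a finite base change, the points of $\Spec D$ extend to disjoint sections of it, and this smooths the diagram.
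\end{proof}

\subsection{Socles of dimension at most two}

We return to the notation of Section \ref{sec:module}. For $\theta\in\Sym^{d-2}V_0$, let $b_\theta$ be the symmetric bilinear form $\theta(f_0)$ on $V_0$. It defines an $A$-linear map $V_0\to V_0^*$, whose restriction to $S\cong W$ is $w\mapsto\theta(w)\in X^*$. If this restriction is injective, then $b_\theta$ is non-degenerate, because every non-zero submodule meets the socle.

\begin{prop}\label{prop:small}
If $\rho\le2$ and $\dim V_0\le7$, then $f\in\Sigma_{\dim A}$. This holds for all $d\ge3$.
\end{prop}

\begin{proof}
Some $b_\theta$ is non-degenerate; for $\rho=2$ this follows from Lemma \ref{lem:pencil}. It pairs $S$ perfectly with $X$, so $\mu=\rho$. We first construct a diagram.

If $\mu=1$, then $V_0\cong A$ is Gorenstein. We put $B=A$, $I=\m$ and $C=D=k$.

Let $\mu=2$. For $\theta'\in\Sym^{d-2}V_0$, the operator $T=b_\theta^{-1}b_{\theta'}$ on $V_0$ is $A$-linear and self-adjoint for $b_\theta$. If it were scalar on $S$ for every $\theta'$, then $\theta'(w)\in k\theta(w)$ for all $\theta'$ and $w$. Every $w\in W$ would then be a power, contrary to Lemma \ref{lem:pencil}. So we can choose $T$ non-scalar on $S$, and hence on $X$. By Nakayama's lemma, $V_0=Av+ATv$ for some $v$.

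Identify $V_0$ with the commutative algebra $B=A[T]$ by $b\mapsto bv$. Then $B=A+AT$, and $B$ is Gorenstein since $b_\theta$ is $B$-invariant. The conductor $I=\{a\in A\mid aB\subseteq A\}$ is an ideal of $B$ contained in $\m$. Put $C=A/I$ and $D=B/I$. Since $B/A\cong C$, the algebra $D$ is free over $C$ with basis $1,T$. In particular $\dim C\le3$.

The algebra $C$ has one generator. This is clear if $\dim C\le2$. If $\dim C=3$, then $\dim I\le1$, so after subtracting a scalar from $T$ we have $IT=0$. Then $B=A\oplus CT$ as $A$-modules. Since $\rho=2$, the socle of $C$ has dimension one, and so $C\cong k[\eta]/(\eta^3)$.

In both cases we have a diagram as in Lemma \ref{lem:smooth}, with $X=D\otimes_Ck$ and
\[
\dim A=\dim B-\dim D+\dim C .
\]
Define $\lambda(b)=f_0(1,\dots,1,b)$ for $b\in B$. If $a\in I$, then every product of $a$ with elements of $B$ lies in $A$. Hence
\[
f_0(a,b_2,\dots,b_d)=f_0(1,ab_2,b_3,\dots,b_d)=\dots=\lambda(ab_2\cdots b_d).
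\]
So $f_0(b_1,\dots,b_d)-\lambda(b_1\cdots b_d)$ vanishes as soon as one argument lies in $I$. It is therefore given by a $k$-linear functional $g$ on $\Sym^d_CD$. By Lemma \ref{lem:socle}(c),
\begin{equation}\label{eq:three}
f=\lambda(b_1\cdots b_d)+g+G,
\end{equation}
where $G$ is a form on $(D\otimes_Ck)\oplus N$.

By Lemma \ref{lem:smooth} and curve selection, the diagram is the special fibre of a diagram $B_t\to D_t\leftarrow C_t$ over $k[[t]]$ with \'etale generic fibres. After a finite base change these fibres are products of copies of $k((t))$, and $C\to k$ extends to a homomorphism $C_t\to k[[t]]$. The modules $B_t$, $\Sym^d_{C_t}D_t$ and $D_t\otimes_{C_t}k[[t]]$ are free over $k[[t]]$. So $\lambda$, $g$ and $G$ lift, and \eqref{eq:three} defines a deformation $f_t$ of $f$.

Over $k((t))$, the form $f_t$ is a sum of forms in independent variables. There is one for each point of $\Spec B_t$ outside $\Spec D_t$, and one for each point of $\Spec C_t$. The variables of $N$ belong to the point chosen by $C_t\to k[[t]]$. The number of summands is $\dim A$.
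\end{proof}

\subsection{Explicit limits}

The next lemma applies to any form of the shape \eqref{eq:shape}, concise or not. Part (b) uses the degeneration in \cite[Theorem 4.5]{Kle} and \cite{BBKT}. Part (d) adapts the degeneration to the wild cubic of \cite{BB}; see also \cite{HMV}.

\begin{lem}\label{lem:limits}
Let $f=\sum_{i=1}^\rho y_iw_i(x)+G(x,z)$, where the $w_i$ are a basis of $W\subseteq\cR_{d-1}(X)$, and let $0\ne l\in X^*$.
\begin{enumerate}
\item[(a)] If $W$ is a limit of $\rho$-dimensional spaces spanned by powers, then $f\in\Sigma_{\rho+1}$.
\item[(b)] If $W=\spn{\p h}$ for a concise $h\in\cR_d(X)$ that lies in $\Sigma_n$, then $f\in\Sigma_{n+1}$.
\item[(c)] Let $G=z^{(2)}l^{(d-2)}+zQ(x)+G'(x)$. Suppose that $(W,Q)$ is a limit of pairs $(W',Q')$ such that $W'$ has a basis of $\rho$ powers that includes $l^{(d-1)}$, and $Q'\in W'+l^{(d-2)}X^*$. Then $f\in\Sigma_{\rho+2}$.
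\item[(d)] If $\dim X=2$, $W=\cR_{d-1}(X)$ and $G=G'(x)+H(l,z)$, then $f\in\Sigma_{d+2}$.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $\Sigma_n$ are closed. In (a) and (c) we may therefore replace $W$, or $(W,Q)$, by a member of the approximating family. A linear change of the $y_i$ lets us choose the basis $w_i$ freely.

(a) With $w_i=l_i^{(d-1)}$, the form $f$ is the limit of
\[
\sum_i t^{-1}(l_i+ty_i)^{(d)}+\Bigl(G-t^{-1}\sum_il_i^{(d)}\Bigr).
\]

(b) With $w_i=\p_ih$, the form $f$ is the limit of $t^{-1}h(x+ty)+\bigl(G-t^{-1}h(x)\bigr)$.

(c) Adding a linear form in $x$ to $z$, and multiples of $z$ to the $y_i$, removes $Q$. Let $w_1=l^{(d-1)}$. Then $y_1w_1+z^{(2)}l^{(d-2)}$ is the coefficient of $s^2$ in $(l+sz+s^2y_1)^{(d)}$. So it is the limit of the second divided differences of this polynomial at $s=0,t,\kappa t$, where $\kappa\neq0,1$ is fixed. Each such difference is a combination of $l^{(d)}$ and two powers of linear forms that are independent modulo $x$. Treating $y_2,\dots,y_\rho$ as in (a), we get $\rho+1$ powers and one form in $x$.

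(d) Choose pairwise independent $l_0=l,l_1,\dots,l_{d+1}\in X^*$. Any $d+1$ of their $d$th powers are a basis of $\cR_d(X)$. So $\sum c_il_i^{(d)}=0$ with all $c_i\ne0$, and $G'=\sum e_il_i^{(d)}$ for some $e_i$. Take $w_i=c_il_i^{(d-1)}$ for $1\le i\le d$, and put $y_0=y_{d+1}=0$. Then $f$ is the limit of
\[
\sum_{i=0}^{d+1}(t^{-1}c_i+e_i)(l_i+ty_i)^{(d)}+H(l,z).
\]
The $d+2$ linear forms are independent, and $H$ joins the summand with $i=0$.
\end{proof}

\subsection{Socles of dimension at least three}

In the next three propositions, $f$ is as in Section \ref{sec:module} and $\rho\ge3$, which forces $\mu\ge2$. We assume that either $d=3$ and $r\le7$, or $d=4$ and $r\le6$. We also assume, as an induction hypothesis, that $g\in\Sigma_{\dim M_g}$ for every concise form $g$ of degree $d$ in fewer than $r$ variables.

\begin{prop}\label{prop:perazzo}
If $d=3$ and $W$ is the space of all quadrics in two variables $x_1,x_2$, then $f\in\Sigma_{\dim A}$.
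\end{prop}

\begin{proof}
Here $U$ consists of all cubics in $x_1,x_2$, so $\tau=4$. Let $V'\subseteq V$ be given by $x_1=x_2=0$, and put $Z=V'/S$ and $j=\dim Z=r-5\le2$. Let $z$ be coordinates on $Z$. After adding linear forms in $z$ to the $y_i$, we have
\begin{equation}\label{eq:perazzo}
f=y_1x_1^{(2)}+y_2x_1x_2+y_3x_2^{(2)}+G(x_1,x_2)+x_1Q_1(z)+x_2Q_2(z)+g(z).
\end{equation}
Let $\mathcal Q\subseteq\cR_2(Z)$ be spanned by $Q_1$, $Q_2$ and $\spn{\p g}$.

\smallskip\noindent\emph{Claim 1: $f\in\Sigma_5$, and $f\in\Sigma_r$ if $\dim\mathcal Q\le2$.}

For the first statement we may take $g$ general, so $g=\sum z_i^{(3)}$ in suitable coordinates. Adding linear forms in $x_1,x_2$ to the $z_i$ removes the squares $z_i^{(2)}$ from $Q_1$ and $Q_2$. A further change of the $y_i$ restores the shape \eqref{eq:perazzo}. The only mixed term left is $l(x_1,x_2)z_1z_2$, and Lemma \ref{lem:limits}(d) gives $f\in\Sigma_5$. If there is no such term, which is automatic for $j\le1$, we get $f\in\Sigma_{5+j}=\Sigma_r$.

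Now let $j=2$ and $\dim\mathcal Q\le2$. Then some non-zero $\delta\in\Sym^2Z$ kills $g$, $Q_1$ and $Q_2$. The triples killed by $\delta$ form a vector bundle over $\mathbb P(\Sym^2Z)$. So we may assume that $\delta=\p_{z_1}\p_{z_2}$ and $g=z_1^{(3)}+z_2^{(3)}$. The mixed term is then absent, and $f\in\Sigma_r$.

\smallskip\noindent\emph{Claim 2: $\dim\m/\Soc A\le j$, and $\m=\Soc A$ if $\dim\mathcal Q=3$.}

An element $a\in\m$ maps $V$ into $V'$ and kills $S$. It induces a nilpotent $\bar a\in\End Z$ and two vectors $u_i\in Z$, the classes of $a\p_{x_i}$. These data vanish exactly when $a\in\Soc A$. Regard quadrics as symmetric maps $Z\to Z^*$. The condition $a\in M_f$ implies that $\bar a$ is self-adjoint for every member of $\mathcal Q$, and that
\[
\p_{u_i}g=Q_i\bar a,\qquad Q_2u_1=Q_1u_2 .
\]
Let $K=\{u\in Z\mid\p_ug=0\}$. Since $f$ is concise, no non-zero vector in $K$ is killed by both $Q_1$ and $Q_2$.

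If $g=0$, then $\bar a=0$, and $Q_2u_1=Q_1u_2$ imposes $j$ independent conditions on $2j$ unknowns. If $g\neq0$, then $\dim K\le j-1\le1$, and the solutions with $\bar a=0$ have dimension at most $\dim K$. The commuting nilpotent operators $\bar a$ span a space of dimension at most $j-1$. The total is at most $2(j-1)\le j$.

Finally let $\dim\mathcal Q=3$. Then $j=2$ and $g\ne0$. The operator $\bar a$ is self-adjoint for all quadrics, so it is scalar and hence zero. Thus $u_i\in K$. If $(u_1,u_2)\ne0$, then $g$ is a power $\zeta^{(3)}$, and a non-trivial combination of $Q_1$ and $Q_2$ kills $K=\ker\zeta$. That combination lies in $k\zeta^{(2)}=\spn{\p g}$, contradicting $\dim\mathcal Q=3$.

\smallskip
By Claim 2, $\dim A\le r$, and $\dim A=5$ if $\dim\mathcal Q=3$. Now apply Claim 1.
\end{proof}

Proposition \ref{prop:perazzo} covers the case $d=3$, $\mu=2$. Since $\mu+c+\rho\le r$, the remaining values of $(\mu,c,\rho)$ are
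\begin{equation}\label{eq:list}
\begin{array}{ll}
d=3:&(3,0,3),\ (4,0,3),\ (3,0,4),\ (3,1,3),\\
d=4:&(2,0,3),\ (2,0,4),\ (3,0,3),\ (2,1,3).
\end{array}
\end{equation}

\begin{prop}\label{prop:c0}
In the cases of \eqref{eq:list} with $c=0$, we have $f\in\Sigma_{\dim A}$.
\end{prop}

\begin{proof}
We must show that $f\in\Sigma_{\tau+1}$. Since $S=\m V$, the partials of $U$ span $W$. Since $\Soc V_0=\m V$, no non-zero vector in $X$ kills $U$.

\smallskip\noindent\emph{Case 1: $\mu=2$ and $d=4$.} If $\rho=4$, then $\tau=5$ and $r=6$, and Lemma \ref{lem:limits}(d) applies. If $\rho=3$, then $W$ and $U$ are the kernels of a non-zero $\delta\in\Sym^3X$ on cubics and quartics, so $\tau=3$. Moving $\delta$ to an operator with distinct zeros shows that Lemma \ref{lem:limits}(a) applies.

\smallskip\noindent\emph{Case 2: $(\mu,\rho)=(3,4)$ and $d=3$.} Here $r=7$, the space $W^\perp\subseteq\Sym^2X$ is a pencil of conics, and $\tau=10-\dim(X\cdot W^\perp)$. A general pencil has four base points, whose squares span the corresponding $W$. So $f\in\Sigma_5$ by Lemma \ref{lem:limits}(a). This suffices if the conics have no common factor, since then $\tau=4$.

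Otherwise $\tau=5$, and $W$ is a limit of spaces of the form $\spn{x_1^{(2)},x_1x_2,x_2^{(2)},x_3^{(2)}}$. For such a space, a change of the $y_i$ removes all terms of $G$ that mix $x_3$ with $x_1,x_2$. We are left with a form as in Lemma \ref{lem:limits}(d) and a binary cubic, in independent variables. Hence $f\in\Sigma_7\subseteq\Sigma_6$.

\smallskip\noindent\emph{Case 3: $\mu\ge3$ and $\rho=3$.} Suppose that some $h\in U$ involves three variables. Then $W=\spn{\p h}$, so $\mu=3$, and $U\cong M_h$ by Proposition \ref{prop:K}(a). By induction $h\in\Sigma_\tau$, and Lemma \ref{lem:limits}(b) applies.

Otherwise every member of $U$ involves at most two variables. As $\mu\ge3$, we have $\dim U\ge2$, so some $h\in U$ involves exactly two. A general $h'\in U$ involves a different plane of linear forms. The two planes meet, since $h+h'$ does not involve four variables. Write them as $\spn{l,m}$ and $\spn{l,m'}$.

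For each $t\ne0$, the form $h+th'$ is killed by a non-zero $v=\gamma\p_l+\alpha\p_m+\alpha'\p_{m'}$. Then $\p_vh=-t\p_vh'$ involves only $l$, so it lies in $kl^{(d-1)}$. If $\gamma=1$, these conditions determine $\alpha$, $\alpha'$ and $t$, because $h$ and $h'$ are concise in their planes. For any other $t$ we get $\gamma=0$ and $\alpha\alpha'\ne0$. Hence $\p_mh$ and $\p_{m'}h'$ lie in $kl^{(d-1)}$, and both $h$ and $h'$ lie in $kl^{(d)}+l^{(d-1)}X^*$.

The line $kl^{(d-1)}$ contains all powers in $\spn{\p h}$, so $l$ does not depend on $h'$. Therefore $U\subseteq kl^{(d)}+l^{(d-1)}X^*$ and $W=kl^{(d-1)}+l^{(d-2)}X^*$. It follows that $\mu=3$ and $\tau\le3$. If $l,x_2,x_3$ is a basis of $X^*$, then $W$ is the limit of the spans of the $(d-1)$th powers of $l$, $l+tx_2$ and $l+tx_3$. Lemma \ref{lem:limits}(a) finishes the proof.
\end{proof}

\begin{prop}\label{prop:c1}
In the cases of \eqref{eq:list} with $c=1$, we have $f\in\Sigma_{\dim A}$.
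\end{prop}

\begin{proof}
In both cases $N=0$. We use the notation of Lemma \ref{lem:c1}, so that $\dim A=\tau+2$.

Let $d=4$. As before, $W$ is the kernel of some $\delta\in\Sym^3X$, and $\tau=3$. Move $\delta$ to an operator with three distinct zeros, one of which is still $l$. Its kernel $W'$ is spanned by three cubes, and $W'+l^{(2)}X^*=\cR_3(X)$ because $l$ is a simple zero. So $f\in\Sigma_5$ by Lemma \ref{lem:limits}(c).

Now let $d=3$ and $\mu=\rho=3$. Take $x_1=l$, and let a bar denote the result of setting $x_1=0$. Since $l^{(2)}\in W$, we have $\dim\overline W\le2$.

\smallskip\noindent\emph{Case 1: $\dim\overline W=2$.} Every $\theta\in X$ sends $l^{(2)}$ to $l(\theta)l$, and so induces a map $W/kl^{(2)}\to X^*/kl$. By Lemma \ref{lem:pencil}, applied to $\overline W$, this map is bijective for some $\theta_0\in\ker l$. It follows that $b_\theta$ is non-degenerate for general $\theta$. (We lift $\theta$ and $\theta_0$ to $V$.) The $A$-linear operator $T=b_\theta^{-1}b_{\theta_0}$ kills $e$ and is invertible on $S/ke$.

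Write $V=V_1\oplus V_2$, with $T$ nilpotent on $V_1$ and invertible on $V_2$. These submodules are orthogonal for $b_\theta$, so $V_1$ is self-dual. Its socle is $ke$, and hence it is cyclic. From $c=1$ we get $\dim V_1\le3$, and from $\varepsilon^2V=ke$ we get $\varepsilon^2V_1\neq0$. So we can identify $V_1$ with $k[s]/(s^3)$ in such a way that $\varepsilon$ acts as $s$ and $e=s^2$. The algebra $A$ commutes with $\varepsilon$, so it acts on $V_1$ by polynomials in $s$.

The projection $\pi\colon V\to V_1$ has the form $\pi=l+l_1s+l_2s^2$ with $l_i\in V^*$. For $i=0,1,2$, let $F_i(v_1,v_2,v_3)$ be the coefficient of $s^i$ in $\pi(v_1)\pi(v_2)\pi(v_3)$. Then $A\subseteq M_{F_i}$. Moreover $\p_eF_0=\p_eF_1=0$ and $\p_eF_2=l^{(2)}=\p_ef$. Hence
\[
g_t=f-F_2-t^{-1}F_1-t^{-2}F_0
\]
is a form on $V/ke$, and $M_{g_t}$ contains the image of $A$ in $\End(V/ke)$. This image has dimension at least $\dim A-1$, since $aV\subseteq ke$ implies $f_a\in kl^{(3)}$. Now
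\[
f_t=g_t+t^{-2}(l+tl_1+t^2l_2)^{(3)}
\]
tends to $f$. Its two summands involve independent variables, as $l_2(e)=1$. For general $t$ the form $f_t$ is concise, and hence so is $g_t$. By induction $g_t\in\Sigma_{\dim A-1}$, and therefore $f\in\Sigma_{\dim A}$.

\smallskip\noindent\emph{Case 2: $\dim\overline W\le1$.} We may write $W=\spn{x_1^{(2)},x_1x_2,w}$ with $w\in\bar w+kx_1x_3$. Let $U'$ be the space of cubics $h'$ on $X$ with $\p_2h',\p_3h'\in W$. It contains $U$, and it contains the form $h$ of Lemma \ref{lem:c1}. Write
\[
h'\equiv\bar h'+x_1q'(x_2,x_3)\quad\text{modulo }\spn{x_1^{(3)},x_1^{(2)}x_2,x_1^{(2)}x_3}.
\]
Then $h'\in U'$ means that $\p_i\bar h'+x_1\p_iq'\in\spn{x_1x_2,w}$ for $i=2,3$. For $h'=h$, Lemma \ref{lem:c1} gives $\bar Q\in q'+\overline W$.

Suppose that $\bar w$ is not a power. A non-zero cubic whose partials are all proportional is a power, and so are its partials. Hence $\bar h'=0$ and $q'\in kx_2^{(2)}$ for all $h'\in U'$. After setting $x_1=0$, all partials of $f_\varepsilon$ and of $U$ then lie in $kx_2^{(2)}$. But these partials span a space containing $W$, because $S\subseteq\m V$. This is a contradiction.

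So $\bar w$ is a square or zero. After a change of coordinates that fixes $x_1$, we may take $w$ to be $x_2^{(2)}$, $x_3^{(2)}$, $x_2^{(2)}+x_1x_3$ or $x_1x_3$. The first is covered by Proposition \ref{prop:perazzo}. For the others, the condition on $h'$ gives the following.
\[
\begin{array}{c|c|c|c}
w&\bar h'&q'&\bar Q\text{ lies in}\\\hline
\rule{0pt}{15pt}x_3^{(2)}&\alpha x_3^{(3)}&\beta x_2^{(2)}&\spn{x_2^{(2)},x_3^{(2)}}\\
x_2^{(2)}+x_1x_3&\alpha x_2^{(3)}&\alpha x_2x_3+\beta x_2^{(2)}&\spn{x_2^{(2)},x_2x_3}\\
x_1x_3&0&\text{arbitrary}&\spn{x_2^{(2)},x_2x_3,x_3^{(2)}}
\end{array}
\]
Imposing also $\p_1h'\in W$ gives $\tau=3$ in each row, so we need $f\in\Sigma_5$.

In each row $W$ is the limit of $W_t=\spn{x_1^{(2)},l_2^{(2)},l_3^{(2)}}$, where $(l_2,l_3)$ is, respectively,
\[
(x_1+tx_2,\ x_3),\qquad(\gamma(t),\ \gamma(\kappa t)),\qquad(x_1+tm_2,\ x_1+tm_3).
\]
Here $\gamma(s)=x_1+sx_2+s^2x_3$ and $\kappa\ne0,1$, and $m_2,m_3$ is any basis of $\spn{x_2,x_3}$. The planes $\overline{W_t}$ tend to $\spn{x_2^{(2)},x_3^{(2)}}$, $\spn{x_2^{(2)},x_2x_3}$ and $\spn{m_2^{(2)},m_3^{(2)}}$. The planes of the last kind cover a dense set of binary quadrics. Since $W_t+lX^*$ is the preimage of $\overline{W_t}$, Lemma \ref{lem:limits}(c) applies in all three rows.
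\end{proof}

\begin{thm}\label{thm:positive}
Let $f\in\cR_d$ be concise. If $r\le4$, or $d=4$ and $r\le6$, or $d=3$ and $r\le7$, then $f\in\Sigma_{\dim M_f}$.
\end{thm}

\begin{proof}
We use induction on $r$. If $M_f$ is not local, apply Proposition \ref{prop:K}(b). If $M_f=k$, there is nothing to prove. Otherwise we are in the setting of Section \ref{sec:module}. Proposition \ref{prop:small} settles the case $\rho\le2$. If $\rho\ge3$, then $r\ge\mu+\rho\ge5$, so $d\le4$, and Propositions \ref{prop:perazzo}, \ref{prop:c0} and \ref{prop:c1} cover all cases.
\end{proof}

\section{Counterexamples}\label{sec:negative}

Kleppe constructed concise forms with no degenerate splitting of length $\dim M_f$ whenever $d\ge5$ and $r\ge5$, or $d=4$ and $r\ge7$, or $d=3$ and $r\ge9$ \cite[Examples 4.15 and 4.16]{Kle}. He detected them by the absence of nilpotent elements of small rank in $M_f$. The missing example needs another obstruction.

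\begin{prop}\label{prop:counter}
The cubic
\[
f=y_1x_1^{(2)}+y_2x_1x_2+y_3x_2^{(2)}+x_1z_1^{(2)}+x_2z_3^{(2)}+z_1z_2z_3+z_2^{(3)}
\]
is concise in eight variables and has $\dim M_f\ge5$, but $f\notin\Sigma_5$.
\end{prop}

\begin{proof}
Write $V=X\oplus Z\oplus Y$ according to the three groups of variables. For $v\in V$, let $q_v$ be the restriction of $\p_vf$ to $Z\oplus Y$. It depends only on $z$, and it vanishes for $v\in Y$. The coordinate vectors of $X\oplus Z$ give the five independent quadrics
\[
z_1^{(2)},\quad z_3^{(2)},\quad z_2z_3,\quad z_1z_3+z_2^{(2)},\quad z_1z_2 .
\]
Their annihilator in $\Sym^2Z$ is spanned by $\delta=\p_{z_1}\p_{z_3}-\p_{z_2}^2$, which is irreducible in every characteristic. The partials along $Y$ span all quadrics in $x$. Hence $f$ is concise. The partials of $f$ and of every cubic in $x$ lie in $\spn{\p f}$, so $\dim M_f\ge5$.

The partitions of $8$ into five parts are $(4,1,1,1,1)$, $(3,2,1,1,1)$ and $(2,2,2,1,1)$. Each can be grouped into $4+4$. So for every form with a regular splitting of length five there are four-dimensional subspaces $K,K'\subseteq V$ such that $K\cdot K'$ annihilates it. This condition is closed, because Grassmannians are complete. It therefore holds on all of $\Sigma_5$.

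Suppose that it holds for $f$. For $u\in K$ and $u'\in K'$, the equation $f(u,u',Y)=0$ says that $u_Xu'_X=0$ in $\Sym^2X$. So one of the two subspaces, say $K$, lies in $Z\oplus Y$.

If $K'\subseteq Z\oplus Y$ too, choose $u\in K$ and $u'\in K'$ with non-zero $Z$-components. This is possible since $\dim Y=3$. The product $u_Zu'_Z$ kills every $q_v$, so it is a non-zero multiple of $\delta$. This contradicts irreducibility.

Hence some $v\in K'$ has $v_X\ne0$. The quadrics in $x$ killed by $v_X$ form a line, so $\dim K\cap Y\le1$, and $K$ projects onto $Z$. Then $f(v,K,Z)=0$ gives $q_v=0$. This is impossible, as $v\notin Y$.
\end{proof}

\begin{thm}\label{thm:main}
Let $r\ge1$ and $d\ge3$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every concise $f\in\cR_d$ and every $n\ge1$, the form $f$ has a degenerate splitting of length $n$ if and only if $\beta_{1d}\ge n-1$.
\item[(b)] $r\le4$, or $d=4$ and $r\le6$, or $d=3$ and $r\le7$.
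\end{enumerate}
When these hold, one parameter $t$ suffices.
\end{thm}

\begin{proof}
By Proposition \ref{prop:K} and Lemma \ref{lem:closure}, (a) says that $f\in\Sigma_{\dim M_f}$ for all concise $f$. Theorem \ref{thm:positive} proves this under (b). Outside (b) it fails, by Proposition \ref{prop:counter} for $(r,d)=(8,3)$ and by Kleppe's examples for all other pairs. The last statement is part of Lemma \ref{lem:closure}.
\end{proof}

\begin{rem}
One may also ask that $f_t$ have the same Hilbert function as $f$; see \cite[Remark 4.4]{Kle} and \cite{BBKT}. For cubics this is automatic, since every concise cubic has Hilbert function $(1,r,r,1)$. So this stronger statement, too, holds for cubics exactly when $r\le7$. We do not address it for $d\ge4$.
\end{rem}

\section{Minimal border rank}\label{sec:border}

The set $\Sigma_r$ is the closure of the set of sums of $r$ powers. So a concise form has border rank $r$ exactly when it lies in $\Sigma_r$.

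\begin{thm}\label{thm:border}
Let $r\le7$ and $d\ge3$. A concise $f\in\cR_d$ has border rank $r$ if and only if $\beta_{1d}\ge r-1$.
\end{thm}

\begin{proof}
Necessity follows from Proposition \ref{prop:K}(c) and Lemma \ref{lem:closure}. For the converse, we show that $\dim M_f\le r$, and that equality implies $f\in\Sigma_r$. By Proposition \ref{prop:K}(b) and induction we may assume that $A=M_f$ is local, with $\m\neq0$. Both statements hold when $f\in\Sigma_{\dim A}$. By Theorem \ref{thm:positive} and Proposition \ref{prop:small}, we may therefore assume that $d\ge4$ and $\rho\ge3$.

Suppose $\mu\ge3$. Then $\rho\le4$ and $c\le1$, so $\dim A=1+\tau+c$. The numbers $\rho$ and $\tau$ are the values in degrees $d-1$ and $d$ of the Hilbert function of $\Sym X/(W^\perp)$. Since $d-1\ge3$, Macaulay's growth bound \cite[Theorem 4.2.10]{BH} gives $\tau\le\rho+1$. Thus $\dim A\le\rho+c+2<r$.

Suppose $\mu=2$ and $W\neq\cR_{d-1}(X)$. Then $U$ is killed by a non-zero binary operator of degree $d-1$, so it contains only finitely many powers up to scalars. Choose $v\in V_0$ on which none of the corresponding linear forms vanishes. A binary form killed by $v$ is a power, so $\p_v$ is injective on $U$. Hence the annihilator of $v$ in $A$ meets $\Soc A$ trivially, and it must be zero. This gives $\dim A=\dim Av\le1+\dim\m V<r$.

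Finally suppose $\mu=2$ and $W=\cR_{d-1}(X)$. Then $\rho=d$, $\tau=d+1$ and $c\le1$, so $\dim A=d+2+c=r-\dim N$. Assume that $N=0$. If $c=0$, Lemma \ref{lem:limits}(d) gives $f\in\Sigma_r$. If $c=1$, replace the term $z^{(2)}l^{(d-2)}$ in \eqref{eq:c1} by
\[
t^{-2}\bigl((l+tz)^{(d)}-l^{(d)}-tzl^{(d-1)}\bigr),
\]
which tends to it. A change of the $y_i$ absorbs $zQ$ and $t^{-1}zl^{(d-1)}$. What remains is a power of $l+tz$ and a form as in Lemma \ref{lem:limits}(d), in independent variables. So $f\in\Sigma_{d+3}=\Sigma_r$.
\end{proof}

\end{document}
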